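\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\T}[4]{\langle{#1}\,{#2}\,{#3}\,{#4}\rangle}

\begin{document}

\title{An Elementary Proof of the Degree Relation between the\\
Rudolph and Kauffman Polynomials of Alternating Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Extending a question of Kidwell and Stoimenow, Gruber conjectured that the
$z$-degree of the Rudolph polynomial of a link is twice the $x$-degree of its
Kauffman polynomial. From Rudolph's congruence he deduced this for alternating
links subject to a parity condition, and in particular for algebraic
alternating links. Carmi has recently computed the relevant coefficient without
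any parity condition, using Kato's description of the top of the skein
polynomial by lattice points of root polytopes. Here the relation is proved for
all alternating links and all framings from the skein relations alone. The key
step is an unknotting argument which leaves four prescribed crossings
untouched. After it, the recursion for the leading coefficient takes three
lines.
\end{abstract}

\section{Preliminaries}

The proof of the main theorem takes for granted only the existence of the skein
and Kauffman polynomials and textbook facts about diagrams, see \cite{Lic97}.
The classical inequalities that it needs are proved along the way.

\subsection{Diagrams and their Doubles}

Diagrams are drawn on $S^2$, and their edges and faces are those of the
underlying $4$-valent graph. For an oriented diagram $E$, let $w(E)$ be the
writhe, $c(E)$ the number of crossings and $s(E)$ the number of Seifert
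circles, and put
\[ m(E)=c(E)-s(E). \]
Switching a crossing preserves $m$, and smoothing it in accordance with the
orientation lowers $m$ by one. The \emph{Seifert graph} has the Seifert circles
as vertices and the crossings as edges.

A diagram with ordered components and base points is \emph{descending} if each
crossing is first met as an overpass. Such a diagram represents a trivial link.
Likewise, suppose that an arc begins and ends at the same crossing, is
descending, and passes over the rest of the diagram. Then this loop can be
erased without changing the link.

Given an unoriented diagram $D$, thicken its strands to flat bands and orient
the boundary so that each band lies to its left. The resulting diagram is the
\emph{double} $\widetilde D$. It shows the boundary of an annular surface
$A(K,f)$, where $K$ is the link of $D$ and $f$ is the blackboard framing. All
other framings of $K$ are obtained by adding kinks to $D$.

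\begin{figure}[ht]
\begin{verbatim}
               |       |               |       |
          --<--1---<---2-------<------ | --<-- | --<--
               |       |               |       |
               v   X   ^       R       v   Y   ^
               |       |               |       |
          -->--4--->---3------->------ | -->-- | -->--
               |       |               |       |
\end{verbatim}
\caption{The double near an edge $XY$ of an alternating diagram. The horizontal
band lies above at $X$ and below at $Y$. The crossings $1,2,3,4$ have signs
$+,-,+,-$.}
\label{fig}
\end{figure}

Each crossing of $D$ becomes four crossings of alternating signs, and each edge
becomes a rectangular face, such as $R$ in Figure~\ref{fig}. If $D$ is
connected and has $n$ crossings, then $\widetilde D$ has one Seifert circle for
each of the $n$ crossings and one for each of the $n+2$ faces of $D$. Thus, for
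a diagram with $n$ crossings and $k$ connected pieces,
\begin{equation}\label{eq:double}
w(\widetilde D)=0,\qquad m(\widetilde D)=2n-2k .
\end{equation}

\subsection{Link Polynomials}

We use the conventions of \cite{Gru09}. All polynomials take the value $1$ on
the empty diagram and are multiplicative under split union. The symbol $\deg$
means the maximal degree.

The \emph{skein polynomial} \cite{HOMFLY,PT} of oriented links satisfies
\[ v^{-1}P_{E_+}-vP_{E_-}=zP_{E_0},\qquad
   P_\bigcirc=\delta=(v^{-1}-v)/z . \]
The \emph{framed Kauffman polynomial} \cite{Kau90} satisfies
\[ L_D+L_{D^*}=x\,(L_{D_0}+L_{D_\infty}),\qquad
   L_\bigcirc=\delta_L=(a^{-1}+a)/x-1 . \]
Here $D^*$ arises from $D$ by switching a crossing, and $D_0,D_\infty$ are the
two smoothings of that crossing. A kink of sign $\varepsilon$ multiplies $L$ by
$a^{\varepsilon}$. The Kauffman polynomial $F_K$ is $L_D$ times a power of $a$,
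so $\deg_xF_K=\deg_xL_D$.

Write $[D]=P_{\widetilde D}$. The \emph{Rudolph polynomial} \cite{Rud90} of the
framed link $(K,f)$ given by $D$ is
\[ \{K,f\}=\{D\}=\sum_{D'}(-1)^{|D|-|D'|}\,[D'], \]
where $|D|$ counts link components and $D'$ is obtained by erasing any set of
components, possibly none or all.

Let $O_\varepsilon$ be the one-crossing diagram of the unknot with writhe
$\varepsilon=\pm1$. Its double is a Hopf link, and one use of the skein
relation gives
\begin{equation}\label{eq:kink}
[O_\varepsilon]=v^{-2\varepsilon}(\delta^2-1)+1,
\qquad\text{while}\qquad L_{O_\varepsilon}=a^{\varepsilon}\delta_L .
\end{equation}
So $\{\bigcirc\}=\delta^2-1$ and
$\{O_\varepsilon\}=v^{-2\varepsilon}(\delta^2-1)$ have $z$-degree $0$, and
$L_\bigcirc$ and $L_{O_\varepsilon}$ have $x$-degree $0$.

\subsection{Two Classical Inequalities}

The first bound is from \cite{Mor86} and the second from \cite{Kid87,Thi88}.
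The proofs are the usual ones.

\begin{thm}[Morton's Inequality]\label{thm:morton}
Every oriented diagram $E$ satisfies $\deg_zP_E\le m(E)$.
\end{thm}

\begin{proof}
Use induction on $c(E)$. At any crossing we have $\deg_z(zP_{E_0})\le m(E)$, so
switching crossings does not affect the claim. We may therefore assume that $E$
represents a trivial link, say with $\mu$ components. Then $P_E=\delta^\mu$ has
degree $-\mu$. The Seifert graph has at most $\mu$ connected components, so
$c(E)-s(E)\ge-\mu$.
\end{proof}

\begin{thm}[Kidwell's Inequality]\label{thm:kidwell}
If $D$ has $n$ crossings, and some arc of $D$ passes over $b$ crossings and
under none, then $\deg_xL_D\le n-b$.
\end{thm}

\begin{proof}
Both smoothings of a crossing off the arc preserve the arc. By induction on
$n$, switching such crossings does not affect the claim. So we may assume that
$D$ is descending from the beginning of the arc. Then $L_D$ is a power of $a$
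times a power of $\delta_L$, and has degree $0\le n-b$.
\end{proof}

\section{A Strict Form of Morton's Inequality}

Kidwell's bound holds because a diagram can be unknotted without touching a
given overpass. We need a configuration that plays the same role for the skein
polynomial.

\begin{defn}
A \emph{layered square} in an oriented diagram is a quadrilateral face with
four distinct corners such that
\begin{itemize}
\item two opposite sides, the \emph{upper} ones, pass over at both of their
ends, so that the other two, the \emph{lower} ones, pass under at both ends;
\item the corners are alternately \emph{sources}, where two sides begin, and
\emph{sinks}, where two sides end.
\end{itemize}
\end{defn}

For example, the face $R$ in Figure~\ref{fig} becomes a layered square when the
crossings $2$ and $3$ are switched.

\begin{lem}\label{lem:unknot}
A diagram with a layered square can be turned into a diagram of a trivial link
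by switching crossings other than the four corners.
\end{lem}

\begin{proof}
If no link component contains both an upper and a lower side, list the
components containing upper sides first and make the diagram descending. This
switches no corner.

Otherwise some arc $\gamma$ of the link leads from the end $q$ of an upper side
$o$ to the beginning $p$ of a lower side $u$, and meets no corner in between.
As $p$ is a source and $q$ is a sink, some side runs from $p$ to $q$. If this
side is upper it is $o$, and if it is lower it is $u$. Taking the mirror image
and reversing all orientations interchanges the two cases, so assume that it is
$o$.

Then $o$ followed by $\gamma$ is a loop which begins with the overpass at $p$
and ends with the underpass at $p$. In between, its only passage through a
corner is the overpass at $q$. Without switching a corner, we can therefore
make this loop descending and let it pass over the rest of the diagram. Now
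erase it. This removes $p$ and $q$, and the two remaining corners are the ends
of the other upper side. Make the remaining diagram descending, starting just
before that side. Again no corner is switched.
\end{proof}

\begin{prop}\label{prop:strict}
If $E$ has a layered square, then $\deg_zP_E<m(E)$.
\end{prop}

\begin{proof}
Smoothing a crossing other than a corner preserves the layered square. By
induction on $c(E)$, switching such a crossing does not affect the claim. By
Lemma~\ref{lem:unknot} we may thus assume that $E$ represents a trivial link
with $\mu$ components, so that $\deg_zP_E=-\mu$.

The two sides at a corner both enter it or both leave it, so they lie on
different arcs of its smoothing. Hence the four corners are the edges of a
closed walk in the Seifert graph. As they are distinct, this graph contains a
cycle. It has at most $\mu$ connected components, so $c(E)-s(E)>-\mu$.
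\end{proof}

The statement of Proposition~\ref{prop:strict} is known. It is contained in
Kato's result that Morton's inequality is strict whenever the Seifert graph has
a cycle with alternating signs \cite[Cor.~3.16]{Kato}, which has a precursor in
\cite[Prop.~3.5]{KM17}. Lemma~\ref{lem:unknot} gives direct access to the one
case that we need.

\section{Problem Statement and Earlier Results}

Kidwell and Stoimenow \cite{KidSto03} asked whether
$\deg_zP_W-1=2\deg_xF_K$ whenever $W$ is a Whitehead double of a nontrivial
knot $K$. Gruber \cite{Gru09} proposed a version for links.

\begin{conj}[Gruber]\label{conj}
Every framed link $(K,f)$ satisfies $\deg_z\{K,f\}=2\deg_xF_K$.
\end{conj}

The degree of the skein polynomial of the double was found by Tripp
\cite{Tri02} for $(2,n)$ torus knots and by Nakamura \cite{Nak06} in the
$2$-bridge case. Gruber proved Conjecture~\ref{conj} for the alternating links
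whose leading Kauffman coefficient is nonzero modulo $2$, and obtained the
algebraic alternating links as a special case. His tools were Rudolph's
congruence modulo $2$ between the two polynomials \cite{Rud90} and
Thistlethwaite's evaluation of that coefficient \cite{Thi88}. Brittenham and
Jensen \cite{BriJen06} and Jang and Lee \cite{JL11,JL14} treated various
families by explicit skein trees.

The closest work is that of Carmi \cite{Car26}. He expressed the coefficient at
Morton's bound, for the double of any connected alternating diagram with at
least two crossings, by the beta invariant of a checkerboard graph. This
answers the question of Kidwell and Stoimenow for prime alternating knots.
Together with \cite{Gru09,Thi88}, it also yields the following theorem, so it
is only the proof given here that is new.

\begin{thm}[Main Theorem]\label{thm:main}
For every alternating link $K$ and every framing $f$,
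\[ \deg_z\{K,f\}=2\deg_xF_K . \]
\end{thm}

For a diagram $D$ with $n$ crossings, we shall follow the two coefficients
\[ t(D)=\text{coefficient of $z^{2n-2}$ in }[D],\qquad
   \ell(D)=\text{coefficient of $x^{n-1}$ in }L_D . \]
The next bounds are the familiar ones, compare \cite{Tri02,Gru09}.

\begin{prop}\label{prop:upper}
If $D$ is connected and has $n\ge1$ crossings, then $\deg_z\{D\}\le2n-2$ and
$\deg_xL_D\le n-1$. If $n\ge2$, the coefficient of $z^{2n-2}$ in $\{D\}$ is
$t(D)$.
\end{prop}

\begin{proof}
Theorem~\ref{thm:morton} and \eqref{eq:double} give $\deg_z[D]\le2n-2$. A
nonempty proper subdiagram $D'$ has fewer crossings than $D$, so
$\deg_z[D']<2n-2$. The empty one contributes $\pm1$. For $L_D$, take $b=1$ in
Theorem~\ref{thm:kidwell}.
\end{proof}

\section{Split Unions and Compositions}

The first formula below is Gruber's \cite{Gru09}, and the second is standard.
Our proof of the first uses the known view of the Rudolph polynomial as an
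invariant of one-string tangles, for which see \cite{Mor07}.

\begin{prop}[Composition Formulas]\label{prop:comp}
If $D=D_1\#D_2$, then
\[ \{\bigcirc\}\{D\}=\{D_1\}\{D_2\}\qquad\text{and}\qquad
   L_\bigcirc L_D=L_{D_1}L_{D_2}. \]
\end{prop}

\begin{proof}
Cut $D_i$ open at the place of the composition, obtaining a tangle $T_i$ with
two ends. Passing to descending diagrams by the Kauffman relations reduces
$T_i$ to $\lambda_i$ times a trivial arc. Then $L_{D_i}=\lambda_i\delta_L$ and
$L_D=\lambda_1\lambda_2\delta_L$, which gives the second formula.

Let $S_i=\sum(-1)^{|T_i|-|T'|}\,\widetilde{T'}$, where $T'$ is obtained from
$T_i$ by erasing any set of closed components. In the same way, the skein
relation reduces $S_i$ to $\alpha_iI+\beta_iU$. Here $I$ consists of the two
edges of a straight band, and $U$ consists of two arcs that turn back.

Closing up the open band of $S_i$ gives the terms of $\{D_i\}$ in which the cut
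component is present. Capping off both ends instead turns this band into a
disc, whose boundary is a split unknot. This gives $-\delta$ times the other
terms of $\{D_i\}$. Hence $\{D_i\}=\varphi(S_i)$ for the linear map
\[ \varphi(S)=P_{S\text{ closed}}-\delta^{-1}P_{S\text{ capped}} . \]
We have $\varphi(I)=\delta^2-1=\{\bigcirc\}$ and $\varphi(U)=\delta-\delta=0$,
so $\{D_i\}=\alpha_i\{\bigcirc\}$. The sum belonging to $D$ is the
concatenation $S_1S_2$, which is $\alpha_1\alpha_2I$ plus a multiple of $U$.
Thus $\{D\}=\alpha_1\alpha_2\{\bigcirc\}$.
\end{proof}

Since $\{\bigcirc\}$ and $L_\bigcirc$ have degree $0$, and adding a kink is
composition with $O_{\pm1}$, we obtain:

\begin{cor}\label{cor:add}
Both $\deg_z\{D\}$ and $\deg_xL_D$ are additive under split union and
composition, and neither depends on the framing. \qed
\end{cor}

Call a connected diagram \emph{prime} if no two faces share more than one edge.
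If two faces share two edges, a circle through these faces and edges splits the
diagram as $D_1\#D_2$, where each $D_i$ is connected and has at least one
crossing. If $D$ is alternating then so is each $D_i$, because the open strand
on either side of the circle makes an even number of passages through
crossings.

\section{Alternating Links}

We first recall the planar case of a lemma of Tutte \cite{Tut66}, with the
standard argument by two curves.

\begin{lem}\label{lem:prime}
Let $X$ be a crossing of a prime alternating diagram $D$ with $n\ge2$
crossings. Then no edge has both ends at $X$. The smoothings $D_0,D_\infty$ at
$X$ are connected and alternating, and at least one of them is prime.
\end{lem}

\begin{proof}
Let $G_1,\dots,G_4$ be the faces around $X$ in cyclic order. Neighbouring ones
have different checkerboard colours. If two opposite ones coincided, primeness
would force the four edge ends at $X$ to belong to just two edges, so that
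$n=1$. Hence the four faces are distinct. It follows that the four edges at $X$
are distinct and that both smoothings are connected. They are alternating,
since they join overpassing ends to underpassing ends.

Say $D_0$ merges $G_1$ with $G_3$. The two edges which $G_2$ shares with these
faces become one edge of $D_0$, and likewise for $G_4$. So if $D_0$ is not
prime, some face $H\ne G_2,G_4$ borders both $G_1$ and $G_3$. Similarly, if
$D_\infty$ is not prime, some face $H'\ne G_1,G_3$ borders both $G_2$ and
$G_4$. If both happen, the colouring shows that all six faces are distinct. A
closed curve through $X,G_1,H,G_3$ and one through $X,G_2,H',G_4$ then cross
exactly once, which is impossible on the sphere.
\end{proof}

The recursion for $\ell$ below goes back to \cite{Kid87,Thi88}. The one for $t$
is equivalent, through Kato's theorem, to \cite[Prop.~5.1]{Car26}.

\begin{prop}[The Recursion]\label{prop:rec}
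In the situation of Lemma~\ref{lem:prime},
\[ \ell(D)=\ell(D_0)+\ell(D_\infty)\qquad\text{and}\qquad
   t(D)=t(D_0)+t(D_\infty). \]
\end{prop}

\begin{proof}
Switching $X$ creates an arc that passes over two crossings. So
$\deg_xL_{D^*}\le n-2$ by Theorem~\ref{thm:kidwell}, and the Kauffman relation
gives the first identity.

Number the four crossings of $\widetilde D$ at $X$ as in Figure~\ref{fig}. For
$e_1,\dots,e_4\in\{+,-,0\}$, let $E$ be obtained from $\widetilde D$ by making
crossing $i$ positive, negative or smoothed according to $e_i$. Put
\[ \T{e_1}{e_2}{e_3}{e_4}=\text{coefficient of $z^{m(E)}$ in }v^{-w(E)}P_E . \]
By \eqref{eq:double} we have $t(D)=\T{+}{-}{+}{-}$. These symbols obey three
rules.
\begin{itemize}
\item[(a)] In each position,
$\langle\cdots0\cdots\rangle=\langle\cdots{+}\cdots\rangle
-\langle\cdots{-}\cdots\rangle$. This is the skein relation.

\item[(b)] A symbol with $-$ in an odd position and $+$ in an even position is
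zero. Indeed, two neighbouring crossings have then been switched. They form one
end of the rectangle along an edge of $D$ from $X$ to another crossing. As $D$
is alternating, this rectangle has become a layered square, and
Proposition~\ref{prop:strict} applies.

\item[(c)] If two crossings are smoothed and the other two have opposite signs,
then $w(E)=0$ and $m(E)=2n-4$, and a second Reidemeister move across the
central face removes the latter two. For $\T{+}{0}{-}{0}$ and $\T{0}{-}{0}{+}$
this move produces the doubles of the two smoothings of $D$, which we name
$D_0$ and $D_\infty$ in this order. For $\T{+}{-}{0}{0}$ and $\T{-}{+}{0}{0}$
it produces one and the same diagram.
\end{itemize}
Apply (c), expand the zeros by (a), and drop the terms that vanish by (b):
\begin{align*}
t(D_0)&=\T{+}{0}{-}{0}=\T{+}{-}{-}{-},\\
t(D_\infty)&=\T{0}{-}{0}{+}=\T{+}{-}{+}{+},\\
0=\T{-}{+}{0}{0}&=\T{+}{-}{0}{0}
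  =\T{+}{-}{+}{+}-\T{+}{-}{+}{-}+\T{+}{-}{-}{-}.
\end{align*}
The last line reads $0=t(D_\infty)-t(D)+t(D_0)$.
\end{proof}

One induction now recovers the formulas of Carmi \cite[Thm.~2]{Car26} and of
Thistlethwaite \cite{Thi88}, in the form that we need.

\begin{prop}\label{prop:top}
Let $D$ be a connected alternating diagram with $n\ge2$ crossings. There is an
integer $\kappa\ge0$, positive if $D$ is prime, such that
\[ t(D)=-\kappa\,(v^{-1}-v)^2\qquad\text{and}\qquad
   \ell(D)=-\kappa\,(a^{-1}+a). \]
\end{prop}

\begin{proof}
If $D$ is not prime, apply Proposition~\ref{prop:upper} to its two summands. By
Corollary~\ref{cor:add} we get $\deg_z\{D\}\le2n-4$ and $\deg_xL_D\le n-2$. So
$t(D)=\ell(D)=0$, and we take $\kappa=0$.

If $D$ is prime and $n=2$, then $D$ is the standard diagram of the Hopf link,
and its smoothings are $O_{+1}$ and $O_{-1}$. Proposition~\ref{prop:rec} and
\eqref{eq:kink} give $t(D)=(1-v^{-2})+(1-v^2)$ and $\ell(D)=-a-a^{-1}$, so
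$\kappa=1$.

If $D$ is prime and $n\ge3$, we use induction on $n$. By
Proposition~\ref{prop:rec} we can take
$\kappa(D)=\kappa(D_0)+\kappa(D_\infty)$, and this is positive by
Lemma~\ref{lem:prime}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:add} it suffices to show $\deg_z\{D\}=2\deg_xL_D$ for
prime alternating diagrams $D$. Let $D$ have $n$ crossings. If $n\le1$, both
degrees are $0$, as noted after \eqref{eq:kink}. If $n\ge2$,
Propositions~\ref{prop:upper} and~\ref{prop:top} give $\deg_z\{D\}=2n-2$ and
$\deg_xL_D=n-1$.
\end{proof}

The consequences for Whitehead doubles follow as in \cite{Gru09,Car26}. For the
one conjectured by Tripp we quote his upper bound: the canonical genus of a
Whitehead double of a nontrivial knot $K$ is at most the crossing number of $K$
(\cite{Tri02}, see also \cite[\S1]{BriJen06}).

\begin{cor}
Let $W$ be a Whitehead double of a nontrivial alternating knot $K$. Then
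$\deg_zP_W-1=2\deg_xF_K$. If $K$ is prime, the canonical genus of $W$ is the
crossing number of $K$.
\end{cor}

\begin{proof}
An alternating diagram of $K$ has a prime summand with at least two crossings,
so $\deg_xF_K>0$. The skein relation at the clasp gives
$P_W=v^{\pm2}\delta\pm v^{\pm1}z\,(\{K,f\}+1)$ for some $f$. The first claim
now follows from Theorem~\ref{thm:main}.

If $K$ is prime, an alternating diagram of $K$ with the fewest crossings, say
$n$, is prime. Hence $\deg_zP_W=2n-1$. By Theorem~\ref{thm:morton}, Seifert's
algorithm applied to any diagram $E$ of $W$ gives a surface of genus
$(m(E)+1)/2\ge n$. Tripp's bound completes the proof.
\end{proof}

\section{Conclusion}

The two earlier general arguments both transfer the problem to another
invariant. Gruber passes to the Kauffman polynomial through Rudolph's
congruence, which loses the diagrams with even $\kappa$. Carmi passes to the
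signed interior polynomial through Kato's theorem, which in turn builds on
\cite{KM17,KP17}. He then proves local rules for that polynomial by counting
lattice points. The recursion for $t$ and its derivation from alternating
four-cycles appear first in his paper: rule (b) and the vanishing of
$\T{+}{-}{0}{0}$ correspond to Steps 2 and 1 in the proof of
\cite[Prop.~5.1]{Car26}.

The present proof needs no such transfer. Lemma~\ref{lem:unknot} and the second
Reidemeister move replace Kato's theorem and all the lattice point arguments,
and the vanishing of $\T{+}{-}{0}{0}$ becomes a consequence of rule (b). The
integer $\kappa$ is the chromatic, or beta, invariant of a checkerboard graph
\cite{Thi88,Car26}, but this identification is not used. Rule (b) does depend
on the diagram being alternating, and the argument does not decide
Conjecture~\ref{conj} for non-alternating links.

\end{document}
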